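\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\Gt}{G*\langle t\rangle}
\newcommand{\summary}[1]{\begin{quote}\small{\bf Section Summary.} #1\end{quote}}

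\begin{document}

\title[Which Poison Groups are Poisonous?]{Which Poison Groups are Poisonous?\\
The Linearity Problem for $\Aut(G*\bbZ)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To prove that $\Aut(F_n)$ is not linear for $n\geq 3$, Formanek and Procesi attached to each group $G$ a ``poison group'' $\calH(G)$, which acts on the free product $G*\bbZ$. They showed that $\calH(G)$ can be linear only if $G$ is virtually solvable.

We decide the remaining cases, for finitely generated $G$. The group $\calH(G)$ is linear if and only if $G$ is virtually abelian. It is linear in some positive characteristic if and only if the centre of $G$ has finite index.

We also decide the linearity of the whole group $\Aut(G*\bbZ)$, for every finitely generated $G$ other than the infinite dihedral group. It is linear if and only if $G$ is virtually abelian and the rational holonomy representation of $G$ is multiplicity-free.
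\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hopes}
A group is \emph{linear} if it embeds in $\GL_d(\Bbbk)$ for some $d$ and some field $\Bbbk$. One would like to be able to tell, by looking at a group, whether its automorphism group is linear. In general this is out of reach, as the case of surface groups shows. There is more hope for groups of the form $\Gt$, with $\langle t\rangle$ infinite cyclic. These have the automorphisms $t\mapsto tg$, which restrict linear representations severely. Together with the inner automorphisms, they generate (for $G\neq1$) the \emph{poison group}
\[ \calH(G):=\left\langle G\times G,\ t\ \middle|\ t(g,g)t^{-1}=(1,g)\text{ for all }g\in G\right\rangle. \]

\begin{problem}\label{prob:main}
For which finitely generated groups $G$ is $\calH(G)$ linear? For which is $\Aut(G*\bbZ)$ linear?
\end{problem}

\subsection{History}
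For free $G$ the answer is classical. The group $\Aut(F_2)$ is linear, by Dyer, Formanek and Grossman~\cite{DFG} together with Krammer~\cite{Kr}. The groups $\Aut(F_n)$ with $n\geq3$ are not: Formanek and Procesi~\cite{FP} proved that in every representation of $\calH(G)$ the image of $G\times 1$ is nilpotent-by-abelian-by-finite. Poison groups have since been a standard test for non-linearity; see for instance~\cite{BH}.

Recently Avni and Gelander~\cite{AG} found a new proof, valid over every field, that $\Aut(G*\bbZ)$ is not linear unless $G$ is virtually solvable. Hanany~\cite{Ha} proved that for $n\geq3$ the inner automorphisms have virtually unipotent image in every complex representation of $\Aut(F_n)$. To our knowledge, virtual solvability has remained the best general necessary condition in Problem~\ref{prob:main}, and no matching sufficient condition was known.

We answer the first question completely, and the second for all groups $G$ but one. The statements are Theorems~\ref{thm:H} and~\ref{thm:Aut}. The answers have a few features worth pointing out.

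\begin{itemize}
\item The dividing line is ``virtually abelian''. So the poison group of the integral Heisenberg group is not linear.
\item This cannot be seen from the image of $G$ alone (Remark~\ref{rem:nilpotent}). Faithfulness fails on a subgroup generated by two conjugates of one element of $G$.
\item On the linear side, unipotent matrices are essential. For example, the poison group of the Klein bottle group is linear in characteristic zero only.
\end{itemize}

\subsection{The Whole Picture}
The table records which groups are linear. Its first row is due to Formanek and Procesi. ``Holonomy'' is defined in Section~\ref{subsec:va}.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{2.2in}|p{1.4in}|c|c|}
\hline
$G$ & Examples & $\calH(G)$ & $\Aut(G*\bbZ)$\\ \hline\hline
not virtually solvable & $F_2$ & no & no\\ \hline
virtually solvable, not virtually abelian & Heisenberg, $\bbZ\wr\bbZ$ & no & no\\ \hline
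virtually abelian, a repeated summand in the holonomy & $\bbZ^2$ & yes & no\\ \hline
virtually abelian, no repeated summand & finite groups, $\bbZ$, the Klein bottle group & yes & yes (open for $D_\infty$)\\ \hline
\end{tabular}
\end{center}

\subsection{Plan}
\def\sumgroups{We place $\calH(G)$ in a larger and more symmetric group, fix notation for virtually abelian groups, and state the two theorems.}
\def\sumno{In a faithful representation of $\calH(G)$, polynomial class functions must distinguish each non-trivial element of $G$ from the identity. We show that in a solvable group which is not virtually abelian they never do. A repeated summand in the holonomy has a similar effect on $\Aut(G*\bbZ)$.}
\def\sumyes{We build a matrix for $t$ from an isomorphism between two restrictions of one module. The main work is to find a module whose two restrictions are isomorphic. This becomes a question about subspaces, which we answer by induction on dimension.}

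{\bf Section~\ref{sec:groups}, The Groups.} \sumgroups

{\bf Section~\ref{sec:no}, Invisible Elements.} \sumno

{\bf Section~\ref{sec:yes}, Balanced Modules.} \sumyes

Section~\ref{sec:ends} treats positive characteristic and 3-manifolds, and says what is left open. A glossary follows.

\subsection{Debts}
Proving faithfulness by reading a leading coefficient in a new variable goes back to Nisnewitsch~\cite{Ni} and Shalen~\cite{Sh}. Proposition~\ref{prop:glue} is close to the criterion of Douba and Tsouvalas~\cite{DT}, who recognize the edge group of an amalgam by a matrix entry. Gluing along abelian subgroups with the help of unipotent matrices also appears in Wu and Ye's proof~\cite{WY} that 3-manifold groups are linear.

On the negative side, forcing a free subgroup to be nilpotent is the strategy of Wehrfritz~\cite{We} and of Dru\c{t}u and Sapir~\cite{DS}. The quadratic form in Section~\ref{subsec:charp} is an algebraic version of Gersten's flat argument~\cite{Ge}, in the spirit of Button~\cite{Bu}. The new ingredients here are Propositions~\ref{prop:solvable} and~\ref{prop:balance}.

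\section{The Groups}\label{sec:groups}
\summary{\sumgroups}

\subsection{Twists on Both Sides}\label{subsec:twists}
Let a group $N$ act on $G$ by automorphisms, and set
\[ \Lambda:=G^2\rtimes N,\qquad V:=G^3\rtimes N, \]
with $N$ acting diagonally. An element $(a,b;n)$ of $\Lambda$ acts on $\Gt$ by
\[ g\mapsto n(g)\quad(g\in G),\qquad t\mapsto a^{-1}tb. \]
Let $E(G,N):=(\Gt)\rtimes\Lambda$. Its subgroup generated by $G$ and $\Lambda$ is $V$. We number the three copies of $G$ in $V$ by $0,1,2$. Copy $0$ is the free factor, and ``$G$'' inside $V$ always means this copy.

Define embeddings $j_1,j_2\colon\Lambda\to V$ by
\[ j_1(a,b;n):=(a,a,b;n),\qquad j_2(a,b;n):=(b,a,b;n). \]
For $\ell=(a,b;n)$, the relation $\ell t\ell^{-1}=a^{-1}tb$ reads $j_1(\ell)t=tj_2(\ell)$. So a representation of $E(G,N)$ is a $V$-module $W$ together with an operator $\tau\in\GL(W)$ such that
\begin{equation}\label{eq:tau}
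j_1(\ell)\,\tau=\tau\,j_2(\ell)\qquad\text{for all }\ell\in\Lambda.
\end{equation}
All modules in this paper are finite dimensional.

Taking $a=1$ and $n=1$ gives the defining relations of the poison group. Thus
\[ \calH(G)=(\Gt)\rtimes G\subset E(G,1). \]
Here $G\times1$ is the free factor, and $(1,b)$ fixes it pointwise and sends $t$ to $tb$.

\begin{lemma}\label{lem:faithful}
If $G\neq1$, conjugation embeds $\calH(G)$ in $\Aut(\Gt)$.
\end{lemma}

\begin{proof}
Suppose $w\cdot(1,b)$ acts trivially, with $w\in\Gt$. Then $w$ centralizes $G$, so $w\in G$. Now $wtbw^{-1}=t$ forces $w=b=1$.
\end{proof}

\subsection{Virtually Abelian Groups}\label{subsec:va}
Let $G$ be finitely generated and virtually abelian. Choose a characteristic free abelian subgroup $L$ of finite index, written additively, and set
\[ P:=G/L,\qquad U:=L\otimes\bbQ. \]
The representation of $G$ on $U$ factors through $P$ and does not depend on $L$. It is the rational \emph{holonomy representation}. It is \emph{multiplicity-free} if its irreducible summands over $\bbQ$ are pairwise non-isomorphic.

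Since $H^2(P,U)=0$, there is an embedding
\[ G\subset\tilde G:=U\rtimes P \]
which extends $L\subset U$ and induces the identity on $P$. We fix one. The $U$-coordinates of the elements of $G$ fill finitely many cosets of $L$, so they lie in a lattice $L'\subset U$.

\subsection{The Theorems}

\begin{theorem}\label{thm:H}
Let $G$ be a finitely generated group.
\begin{enumerate}
\item $\calH(G)$ is linear if and only if $G$ is virtually abelian. In that case it is linear over the field $\bbQ(s)$ of rational functions.
\item $\calH(G)$ is linear over some field of positive characteristic if and only if the centre of $G$ has finite index.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:Aut}
Let $G$ be a finitely generated group, other than the infinite dihedral group $D_\infty$. Then $\Aut(G*\bbZ)$ is linear if and only if $G$ is virtually abelian and its holonomy representation is multiplicity-free.
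\end{theorem}

For Theorems~\ref{thm:H}(1) and~\ref{thm:Aut}, necessity is proved in Section~\ref{subsec:necessity} and sufficiency in Section~\ref{subsec:assembly}. Theorem~\ref{thm:H}(2) is proved in Section~\ref{subsec:charp}.

\section{Invisible Elements}\label{sec:no}
\summary{\sumno}

In this section the field is algebraically closed, of any characteristic. Topological terms refer to the Zariski topology, a ``regular function'' is one on $\GL_d$, and $[x,y]:=x^{-1}y^{-1}xy$.

\subsection{What a Free Product Sees}

\begin{lemma}\label{lem:visible}
Suppose $\Gt\subset\GL_d$. Let $u\in G\setminus\{1\}$, and let $y\in(\Gt)\setminus G$. Then there is a regular function $f$ with $f(u)\neq f(1)$ which is invariant under conjugation by the centralizer of $y$ in $\GL_d$.
\end{lemma}

\begin{proof}
For a word $w$ in two letters, consider the coefficients of the characteristic polynomial of $w(x,y^{-1}xy)$. They are regular functions of $x$, and they have the required invariance. Suppose that all of them, for all $w$, agree at $x=u$ and at $x=1$. Then every element of $\langle u,y^{-1}uy\rangle$ is unipotent, so this group is nilpotent by Kolchin's theorem. But it is a free product of two non-trivial cyclic groups, and so its centre is trivial.
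\end{proof}

\subsection{What Invariant Functions Miss}
The first source of invisible elements is a shear. The element it hides need not be moved at all; it is enough that elements near the identity are moved in its direction.

\begin{lemma}\label{lem:shear}
Let $a,c\in\GL_d$, and let $m$ be the number of components of $\overline{\langle c\rangle}$. Suppose a regular function $f$ satisfies $f(a^rc^{rl})=f(a^r)$ for all $r\geq1$ and $l\in\bbZ$. Then $f(c^m)=f(1)$.
\end{lemma}

\begin{proof}
The group $\overline{\langle c^r\rangle}$ has finite index in $\overline{\langle c\rangle}$. So it contains the identity component, and in particular $c^m$. Hence $f(a^rc^m)=f(a^r)$ for all $r\geq1$.

The closed sets $\overline{\{a^r:r\geq i\}}$, for $i\geq0$, decrease and so stabilize. Each is the translate of the previous one by $a$, so they are all equal. Thus $1\in\overline{\{a^r:r\geq1\}}$, and $f(c^m)=f(1)$.
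\end{proof}

\begin{proposition}\label{prop:solvable}
Let $G\subset\GL_d$ be finitely generated and virtually solvable, but not virtually abelian. Then there is $u\in G\setminus\{1\}$ such that $f(u)=f(1)$ for every regular function $f$ whose restriction to $G$ is a class function.
\end{proposition}

The proof uses the following standard facts about a connected solvable algebraic group $B$ with a maximal torus $T$. See~\cite[\S\S2.1, 2.3, 9.3, 10.6, 12.1]{Bo} and~\cite[\S13.4]{Sp}.
\begin{enumerate}
\item[(a)] The commutator group $[X,Y]$ of two closed connected subgroups is closed and connected. If $X_0\subset X$ and $Y_0\subset Y$ are dense subgroups, then $[X_0,Y_0]$ is dense in it.
\item[(b)] The group $[B,B]$ is unipotent, and the centralizer of $T$ in $B$ is nilpotent. In a connected nilpotent algebraic group, tori are central.
\item[(c)] For a cocharacter $\lambda$ of $T$, the sets
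\[ B_\pm:=\Bigl\{x\in B:\lim_{\epsilon\to0}\lambda(\epsilon)^{\pm1}x\lambda(\epsilon)^{\mp1}=1\Bigr\} \]
are closed connected subgroups. The centralizer of $\lambda$ in $B$ normalizes them, and together with them it generates $B$.
\item[(d)] If $h\in T$ normalizes a closed connected unipotent subgroup $Z$, then each element of $Z$ is a product of an element $h^{-1}zhz^{-1}$, with $z\in Z$, and an element of $Z$ that commutes with $h$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:solvable}]
We may replace $G$ by a subgroup of finite index. So assume that its closure $B$ is connected, and hence solvable.

Suppose first that $G$ is nilpotent. We may then assume that it is torsion-free as well. It is not abelian, so it has a central commutator $c=[a,b]\neq1$. Since $b^{-l}a^rb^l=a^rc^{rl}$, Lemma~\ref{lem:shear} shows that $u=c^m$ works.

Now suppose that $G$ is not nilpotent. By (a) and (b), the lower central series of $B$ stabilizes at a closed connected unipotent subgroup $J\neq1$. Let $Z$ be the last non-trivial term of the lower central series of $J$. By (a), $G\cap Z$ is dense in $Z$, and so it is non-trivial. By density, each $f$ as in the statement is a class function on $B$. It is therefore enough to show that such an $f$ is constant on $Z$.

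\smallskip\noindent{\bf Step 1: generators for $J$.}
Choose $\lambda$ so that it separates the distinct weights of $T$ on the ambient vector space. Then $\lambda$ and $T$ have the same centralizer. By (b) and (c), the group generated by $B_+$ and $B_-$ is normal in $B$ with nilpotent quotient, so it contains $J$. Conversely, the image of $T$ in $B/J$ is central, so $B_\pm\subset J$. Hence $B_+$ and $B_-$ generate $J$.

\smallskip\noindent{\bf Step 2: the part of $Z$ moved by $T$.}
Let $Z_0$ be the centralizer of $T$ in $Z$, and let $Z_1:=[T,Z]$. The elements $h\in T$ that have the same centralizer as $T$ contain a dense open subset of $T$. Take such an $h$. Since $Z$ is abelian, $z\mapsto h^{-1}zhz^{-1}$ is an endomorphism of $Z$. Its image $Z_h$ is $T$-stable and lies in $Z_1$. By (d), $Z=Z_hZ_0$, so $T$ acts trivially on $Z/Z_h$. Therefore $Z_h=Z_1$ and $Z=Z_0Z_1$.

As $Z$ is central in $J$, for $x\in J$ and $z\in Z$ we have
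\[ z(hx)z^{-1}=hx\cdot h^{-1}zhz^{-1}. \]
So $f(hxz_1)=f(hx)$ for all $z_1\in Z_1$. This holds for a dense set of $h\in T$, and hence also for $h=1$:
\begin{equation}\label{eq:Z1}
f(xz_1)=f(x)\qquad(x\in J,\ z_1\in Z_1).
\end{equation}

\smallskip\noindent{\bf Step 3: the rest of $Z$.}
Let $x\in B_\pm$ and $z=z_0z_1\in Z$. Conjugation by $\lambda(\epsilon)^{\pm1}$ fixes $z_0$ and contracts $x$ to $1$. Using~\eqref{eq:Z1} twice, we get
\begin{equation}\label{eq:contract}
f(xz)=f(xz_0)=f(z_0)=f(z).
\end{equation}
If $J$ is abelian then $Z=J$, and Step~1 and~\eqref{eq:contract} finish the proof.

Otherwise, by Step~1, $Z$ is generated by the commutators $[x,y]$ with $x\in B_\pm$ and with $y$ in the term of the lower central series of $J$ just before $Z$. Since $y^{-1}(xz)y=x[x,y]z$, Equation~\eqref{eq:contract} gives
\[ f([x,y]z)=f(x[x,y]z)=f(xz)=f(z)\qquad(z\in Z). \]
So $f$ is constant on $Z$.
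\end{proof}

\subsection{Proof of Necessity}\label{subsec:necessity}
Suppose $\calH(G)\subset\GL_d$, with $G\neq1$. By~\cite[Theorem~1.1]{AG}, a subgroup of $\GL_d$ over any field is virtually solvable if the characteristic polynomial is constant on one of its cosets. All elements of $tG$ are conjugate to $t$, so $G$ is virtually solvable. This much is the theorem of~\cite{FP}.

Choose $g\in G\setminus\{1\}$ and put $y:=t^{-1}gt$. For $h\in G$, the element $(h,h)=t^{-1}(1,h)t$ commutes with $y$, and it acts on the free factor $G$ as conjugation by $h$. So the functions given by Lemma~\ref{lem:visible} restrict to class functions on $G$, and they distinguish every $u\neq1$ from $1$. By Proposition~\ref{prop:solvable}, $G$ is virtually abelian. This proves necessity in Theorem~\ref{thm:H}(1).

Next suppose $\Aut(\Gt)\subset\GL_d$, with $G\neq1$. Identify $\Gt$ with its group of inner automorphisms. By Lemma~\ref{lem:faithful} and the above, $G$ is virtually abelian. Assume that $U$ has a repeated summand. Then there is $\nu\in\End_P(U)$ with $\nu\neq0$ and $\nu^2=0$. After scaling $\nu$, we have $\nu L'\subset L$. The mutually inverse automorphisms $(u,p)\mapsto(u\pm\nu u,p)$ of $\tilde G$ then preserve $G$. Let $\alpha$ be the first of these, restricted to $G$ and extended by $\alpha(t)=t$.

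Choose $a\in L$ with $c:=\nu a\neq0$. In multiplicative notation, $\alpha^l(a^r)=a^rc^{rl}$. By Lemma~\ref{lem:shear}, all regular functions invariant under conjugation by $\alpha$ agree at $1$ and at $c^m\neq1$. Since $\alpha$ commutes with $t$, this contradicts Lemma~\ref{lem:visible} with $y=t$. This proves necessity in Theorem~\ref{thm:Aut}. \qed

\begin{remark}\label{rem:nilpotent}
Let $G$ be finitely generated, torsion-free and nilpotent. Then $\calH(G)$ acts on the set $G\times G$, with $G\times G$ acting by left translations and with $t(x,y)=(y^{-1}x,y)$. The polynomials of bounded weighted degree in Mal'cev coordinates form a finite dimensional module. For a large enough bound, it is faithful on $G\times G$. So the conclusion of~\cite{FP} about the image of $G$ cannot itself be improved to ``virtually abelian''.
\end{remark}

\section{Balanced Modules}\label{sec:yes}
\summary{\sumyes}

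The construction has three parts.

\noindent{\bf Gluing.} Given one solution of Equation~\eqref{eq:tau}, we multiply it on both sides by transvections. If certain matrix coefficients do not vanish, the resulting representation is faithful on $\Gt$.

\noindent{\bf Balancing.} On the modules that carry these matrix coefficients, Equation~\eqref{eq:tau} may have no solution. We add direct summands until it has one. This is where it matters that $G$ is virtually abelian.

\noindent{\bf Assembly.} The matrix coefficients come from an invariant polynomial on $U$ which vanishes only at $0$. This is where multiplicities matter.

\subsection{Gluing}
Let $G$ and $N$ be as in Section~\ref{subsec:twists}.

\begin{definition}
A $V$-module $W$ is \emph{balanced} if the $\Lambda$-modules $j_1^*W$ and $j_2^*W$ are isomorphic. It is \emph{admissible} if it is a direct summand of a balanced module.
\end{definition}

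Both classes are closed under direct sums and tensor products.

\begin{proposition}\label{prop:glue}
Let $\Bbbk$ be an infinite field. Suppose that for $i=1,2$ we have an admissible module $W_i$ over $\Bbbk$, and $j_i(\Lambda)$-invariant elements $v_i\in W_i$ and $\xi_i\in W_i^*$, such that for $g\in G$
\[ \xi_i(gv_i)=0\quad\Longleftrightarrow\quad g=1. \]
Then $E(G,N)$ has a representation over $\Bbbk(s)$ which is faithful on $\Gt$.
\end{proposition}

\begin{proof}
Take a balanced module $W=W_1\oplus W_2\oplus W_3$ and a solution $\tau_0\in\GL(W)$ of~\eqref{eq:tau}. Add a trivial module with basis $e_1,e_2$, and let $\tau_0$ be the identity on it. Extend the $\xi_i$ by zero. For $\kappa\in\Bbbk$, put
\[ v_i':=v_i+e_i,\qquad \xi_1':=\xi_1+\kappa e_2^*,\qquad \xi_2':=\xi_2+\kappa e_1^*. \]
Then for $g\in G$,
\begin{equation}\label{eq:junctions}
\xi_i'(gv_i')=\xi_i(gv_i),\qquad \xi_1'(gv_2')=\xi_2'(gv_1')=\kappa.
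\end{equation}
Choose $\kappa\neq0$ so that both of the numbers
\[ \kappa_+:=\xi_1'(\tau_0v_2')=\xi_1(\tau_0v_2)+\kappa,\qquad
   \kappa_-:=\xi_2'(\tau_0^{-1}v_1')=\xi_2(\tau_0^{-1}v_1)+\kappa \]
are non-zero.

The rank one operator $X_i:=v_i'\otimes\xi_i'$ commutes with $j_i(\Lambda)$, and $X_i^2=0$. Therefore
\[ \tau:=(1+sX_1)\,\tau_0\,(1+sX_2) \]
solves~\eqref{eq:tau}, and defines a representation of $E(G,N)$. Both $\tau$ and $\tau^{-1}=(1-sX_2)\tau_0^{-1}(1-sX_1)$ are quadratic in $s$. Their leading coefficients are $\kappa_+\,v_1'\otimes\xi_2'$ and $\kappa_-\,v_2'\otimes\xi_1'$.

An element of $\Gt$ outside $G$ has the form $g_0t^{\epsilon_1}g_1\cdots t^{\epsilon_m}g_m$, where $m\geq1$, $\epsilon_i=\pm1$, and $g_i\neq1$ whenever $\epsilon_i=-\epsilon_{i+1}$. In its image, the coefficient of $s^{2m}$ is a rank one operator multiplied by one scalar for each $0<i<m$. That scalar is
\[ \xi_2'(g_iv_1'),\quad \xi_1'(g_iv_2'),\quad \xi_2'(g_iv_2')\quad\text{or}\quad \xi_1'(g_iv_1'), \]
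according as $(\epsilon_i,\epsilon_{i+1})$ is $(+,+)$, $(-,-)$, $(+,-)$ or $(-,+)$. By~\eqref{eq:junctions} none of these vanish, so the image is not the identity. Finally, an element $g\neq1$ of $G$ acts non-trivially, because $\xi_1(gv_1)\neq\xi_1(v_1)$.
\end{proof}

\subsection{Balancing}
We now work over $\bbQ$, and use $\tilde G=U\rtimes P$ in place of $G$. Let $N\subset\GL(U)$ be a group which commutes with $P$ and for which $U$ is a semisimple module. It acts on $\tilde G$ by $n(u,p)=(nu,p)$. Then
\[ V=U^3\rtimes(P^3\times N),\qquad \Lambda=U^2\rtimes(P^2\times N). \]
These have normal subgroups of finite index $V_0:=U^3\rtimes N$ and $\Lambda_0:=U^2\rtimes N$, and $j_i^{-1}(V_0)=\Lambda_0$.

Below, ``subspace'' means ``$N$-invariant subspace''. For a subspace $K\subset U^r$, let $\Pol_e(K)$ be the space of polynomial functions on $U^r/K$ of degree at most $e$. It is a module for $U^r\rtimes N$.

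\begin{proposition}\label{prop:balance}
A $V$-module is admissible if its restriction to $V_0$ is a direct sum of modules of the form $\Pol_e(K)$, with $e\geq1$ and $K\subset U^3$.
\end{proposition}

We first solve a counting problem. Form the rational vector space that has one basis element $[M]$ for each subspace $M\subset U^2$. For subspaces $M\subset U^2$ and $K\subset U^3$, put
\[ \langle M\rangle:=\sum_{p\in P^2}[pM],\qquad
   \partial K:=\sum_{p\in P^3}\left([j_1^{-1}(pK)]-[j_2^{-1}(pK)]\right). \]
For either $i$, each element of $P^3$ is uniquely a product of an element of $j_i(P^2)$ and an element $(p,1,1)$. Hence
\begin{equation}\label{eq:boundary}
\partial K=\sum_{p\in P}\left(\bigl\langle j_1^{-1}((p,1,1)K)\bigr\rangle-\bigl\langle j_2^{-1}((p,1,1)K)\bigr\rangle\right).
\end{equation}

\begin{lemma}\label{lem:count}
Every subspace of $U^3$ belongs to a finite list $K_1,\dots,K_r$ of subspaces, with repetitions allowed, such that $\sum_i\partial K_i=0$.
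\end{lemma}

\begin{proof}
Let $\theta(a,b):=(b,a)$ and $\iota(u_0,u_1,u_2):=(u_0,u_2,u_1)$. Then $\iota j_1=j_2\theta$, so $\partial(\iota K)=-\theta\,\partial K$. That is,
\begin{equation}\label{eq:flip}
\partial K+\partial(\iota K)=(1-\theta)\partial K.
\end{equation}
Let $\calC$ be the cone of non-negative rational combinations of the elements $\partial K$. We claim that
\begin{equation}\label{eq:claim}
\pm(1-\theta)\langle M\rangle\in\calC\qquad\text{for every subspace }M\subset U^2.
\end{equation}
The proof is by induction on $\dim M$. Replacing $M$ by $\theta M$ changes the sign, so it is enough to treat the sign $+$.

Suppose there is $p\in P$ such that $b=pa$ for all $(a,b)\in M$. This includes the case $M=0$. Then $\theta M=(p,p^{-1})M$, so $(1-\theta)\langle M\rangle=0$.

Suppose there is no such $p$. Take $K:=j_1(M)$, so that
\[ (p,1,1)K=\{(pa,a,b):(a,b)\in M\}. \]
The preimage of this space under $j_i$ has dimension less than $\dim M$, unless the space lies in $j_i(U^2)$. By assumption it never lies in $j_2(U^2)$. It lies in $j_1(U^2)$ exactly when $pa=a$ for all $(a,b)\in M$, and then its preimage is $M$. This happens at least for $p=1$. So~\eqref{eq:boundary} reads
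\[ \partial K=m\langle M\rangle+\sum\pm\langle M'\rangle,\qquad m\geq1,\quad\dim M'<\dim M. \]
Apply $1-\theta$. The left side lands in $\calC$ by~\eqref{eq:flip}. By induction, each term $(1-\theta)\langle M'\rangle$ lies in $\calC$ with either sign. This proves~\eqref{eq:claim}.

Now let $K$ be arbitrary. By~\eqref{eq:boundary}, \eqref{eq:flip} and~\eqref{eq:claim}, we have $-\partial K-\partial(\iota K)\in\calC$. Clearing denominators gives the list.
\end{proof}

\begin{example}
Let $U=\bbQ$, $P=\{\pm1\}$ and $N=1$. Let $A_1$, $A_2$ and $\Delta$ be the two axes and the diagonal of $\bbQ^2$. For the plane $K=j_1(\bbQ^2)$ and the line $K'=j_1(A_1)$,
\[ \partial K=\langle\bbQ^2\rangle+\langle A_2\rangle-2\langle\Delta\rangle,\qquad
   \partial K'=\langle A_1\rangle-\langle0\rangle. \]
So the list $K,\iota K,K',\iota K'$ works.
\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:balance}]
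Call a $V_0$-module $Y$ \emph{even} if it is isomorphic to all of its $P^3$-conjugates, and $j_1^*Y\cong j_2^*Y$ as $\Lambda_0$-modules. Direct sums and tensor products of even modules are even.

If $Y$ is even, then by Mackey's formula $j_i^*\Ind_{V_0}^VY$ is a sum of $|P|$ copies of $\Ind_{\Lambda_0}^\Lambda j_i^*Y$. So $\Ind_{V_0}^VY$ is balanced. In characteristic zero, every $V$-module $W$ is a summand of $\Ind_{V_0}^V(W|_{V_0})$. It is therefore enough to show that $\Pol_e(K)$ is a summand of an even module. Since $\Pol_e(K)\cong\operatorname{Sym}^e\Pol_1(K)$ is a summand of $\Pol_1(K)^{\otimes e}$, we may assume that $e=1$.

Complete $K$ to a list as in Lemma~\ref{lem:count}, and set
\[ Y:=\bigoplus_{l=1}^r\ \bigoplus_{p\in P^3}\Pol_1(pK_l). \]
This module is isomorphic to its $P^3$-conjugates. To compute its restrictions, take any subspace $K'\subset U^3$. By semisimplicity, $U^3/K'\cong(U^2/j_i^{-1}K')\oplus R$ for some $N$-module $R$. Hence
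\[ j_i^*\Pol_1(K')\cong\Pol_1(j_i^{-1}K')\oplus R^*, \]
where $U^2$ acts trivially on $R^*$.

The equation $\sum_l\partial K_l=0$ says that the subspaces $j_i^{-1}(pK_l)$, counted with multiplicity, are the same for $i=1$ and for $i=2$. So $j_i^*Y\cong Y'\oplus R_i$, where $Y'$ does not depend on $i$, and $U^2$ acts trivially on $R_i$. The maps $j_1$ and $j_2$ agree on $N$. So the Krull--Schmidt theorem gives $R_1\cong R_2$ as $N$-modules, and hence as $\Lambda_0$-modules. Thus $Y$ is even.
\end{proof}

\subsection{Assembly}\label{subsec:assembly}

\begin{proposition}\label{prop:rep}
Let $N\subset\GL(U)$ commute with $P$ and act semisimply on $U$. Suppose there is a polynomial $q\colon U\to\bbQ$, invariant under $P$ and $N$, whose only zero in $U$ is $0$. Then $E(\tilde G,N)$ has a representation over $\bbQ(s)$ which is faithful on $\tilde G*\langle t\rangle$.
\end{proposition}

\begin{proof}
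Let $e\geq\max(1,\deg q)$. For $i=1,2$, let $V$ act on the set $\tilde G$ by
\[ (g_0,g_1,g_2;n)\cdot x:=g_0\,n(x)\,g_i^{-1}. \]
Let $W_i$ be the resulting module of functions $\tilde G\to\bbQ$ that are polynomial of degree at most $e$ on each coset of $U$. The subgroup $V_0$ acts by $(u,p)\mapsto(u_0+nu-pu_i,p)$. Therefore
\[ W_i|_{V_0}\cong\bigoplus_{p\in P}\Pol_e\bigl(\{u_0=pu_i\}\bigr), \]
and $W_i$ is admissible by Proposition~\ref{prop:balance}.

Let $v_i$ be the function equal to $q$ on $U$ and to $1$ elsewhere. Let $\xi_i$ be evaluation at the identity of $\tilde G$. The group $j_i(\Lambda)$ acts on $\tilde G$ by the automorphisms $x\mapsto g\,n(x)\,g^{-1}$. These preserve $U$, and act on it through $P$ and $N$. So they fix $v_i$ and $\xi_i$. Finally, $\xi_i(gv_i)=v_i(g^{-1})$ vanishes exactly when $g=1$. Now apply Proposition~\ref{prop:glue}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:H}(1)]
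The case $G=1$ is trivial. Otherwise, take $N=1$, and let $q$ be a $P$-invariant positive definite quadratic form. Restrict the representation of Proposition~\ref{prop:rep} to $\calH(G)\subset E(\tilde G,1)$. Its kernel meets the normal subgroup $\Gt$ trivially, and so centralizes it. By Lemma~\ref{lem:faithful}, the kernel is trivial.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:Aut}]
The case $G=1$ is trivial, and the case $G=\bbZ$ is the linearity of $\Aut(F_2)$ \cite{DFG,Kr}. The only virtually abelian group which is a non-trivial free product is $D_\infty$. So assume that $G$ is non-trivial, freely indecomposable, and not infinite cyclic.

\smallskip\noindent{\bf The polynomial.}
Let $N$ be the group of automorphisms of $L$ that commute with $P$. Write $U=\bigoplus U_k$, with the $U_k$ irreducible and pairwise non-isomorphic. Then $N$ preserves each $U_k$, and acts on it through the division algebra $D_k:=\End_P(U_k)$. The span of the image of $N$ in $D_k$ is again a division algebra. So $N$ acts semisimply on $U$.

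For $x\in D_k$, let $\delta_k(x)$ be the determinant over $\bbQ$ of left multiplication by $x$ on $D_k$. This is a multiplicative polynomial, and it vanishes only at $x=0$. Choose a $D_k$-basis of $U_k$, and let $u_{k,i}\in D_k$ be the resulting coordinates of $u\in U$. An element of $N$ restricts to an automorphism of the lattice $L\cap U_k$, so its value under $\delta_k$ is $\pm1$. Thus
\[ q_0(u):=\sum_{k,i}\delta_k(u_{k,i})^2 \]
is $N$-invariant, and positive for $u\neq0$. The polynomial $q(u):=\sum_{p\in P}q_0(pu)$ is as Proposition~\ref{prop:rep} requires. Let $\rho$ be the representation it gives.

\smallskip\noindent{\bf A linear group of automorphisms.}
Let $E'$ be the normalizer of $\Gt$ in $E(\tilde G,N)$, and let $\Gamma$ be its image in $\Aut(\Gt)$. The group $E'$ acts by conjugation on the linear span of $\rho(\Gt)$. Since $\rho$ is faithful on $\Gt$, the kernel of this action is exactly the centralizer of $\Gt$. So $\Gamma$ is linear. It remains to show that $\Gamma$ has finite index, for then an induced representation finishes the proof.

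\smallskip\noindent{\bf Finite index.}
By the theorem of Fouxe-Rabinovitch~\cite{FR} (see also~\cite{Gi}), for $G$ as above $\Aut(\Gt)$ is generated by the inner automorphisms and the group $S$ of automorphisms of the form
\[ g\mapsto\alpha(g),\quad t\mapsto a^{-1}t^{\pm1}b\qquad(\alpha\in\Aut(G),\ a,b\in G). \]
The inner automorphisms lie in $\Gamma$. Let $S_0\subset S$ be the subgroup where the sign is $+$ and $\alpha$ induces the identity on $P$. It has finite index in $S$, so it is enough to show that $S_0\subset\Gamma$.

For such an $\alpha$, the restriction $n:=\alpha|_L$ lies in $N$. The homomorphisms $\alpha,n\colon G\to\tilde G$ agree on $L$, and they agree modulo $U$. So $g\mapsto\alpha(g)n(g)^{-1}$ defines a cocycle $P\to U$. Since $H^1(P,U)=0$, there is $u\in U$ with $\alpha(g)=u\,n(g)\,u^{-1}$ for all $g\in G$. The given element of $S_0$ is then conjugation by $u\cdot(au,bu;n)\in E(\tilde G,N)$, and so it lies in $\Gamma$.
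\end{proof}

\section{Loose Ends}\label{sec:ends}

\subsection{Positive Characteristic}\label{subsec:charp}

\begin{proof}[Proof of Theorem~\ref{thm:H}(2)]
Suppose $\calH(G)\subset\GL_d(\Bbbk)$, with $\Bbbk$ algebraically closed of positive characteristic. By part (1), $G$ is virtually abelian. Choose an inner product on the real vector space $\Bbbk^\times\otimes\bbR$. For a matrix $x$ with eigenvalues $\mu_1,\dots,\mu_d$, put
\[ Q(x):=\sum_i\|\mu_i\otimes1\|^2. \]
The function $Q$ is invariant under conjugation. It is a quadratic form on $L\times L$, because commuting matrices can be triangularized together. If $Q(x)=0$, then a power of $x$ is unipotent, and so $x$ has finite order.

If $L$ is not central, there is a non-zero element $u=p'u'-u'$, with $p'\in P$ and $u'\in L$. It satisfies $\sum_{p\in P}pu=0$. In $\calH(G)$, each $(pu,u)$ is conjugate to $(u,u)$, and hence to $(0,u)$. Also, $(pu,0)$ is conjugate to $(u,0)$. Averaging over $p$ cancels the cross terms and gives
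\[ Q(0,u)=\frac1{|P|}\sum_{p\in P}Q(pu,u)=Q(u,0)+Q(0,u). \]
So $(u,0)$ has finite order, which is absurd. Thus $L$ is central.

Conversely, suppose the centre of $G$ has finite index. Then $P$ acts trivially on $U$, so $G\subset G':=L'\times P$. Let $\Bbbk$ be a field of rational functions over a finite field whose characteristic does not divide $|P|$. Choose an injective character $\chi\colon L'\to\Bbbk^\times$. We apply Proposition~\ref{prop:glue} to $G'$, with $N=1$.

The regular module of $P^3$ is balanced, so by Maschke's theorem all $\Bbbk P^3$-modules are admissible. Define characters of $V$ by
\[ \psi_1:=\chi(u_0-u_1),\qquad\psi_2:=\chi(u_2-u_0). \]
Both restrictions of $\psi_1\oplus\psi_2$ are $1\oplus\chi(b-a)$, so each $\psi_i$ is admissible. Take
\[ W_i:=(\psi_i\otimes\Bbbk[P])\oplus\Bbbk, \]
where $P^3$ permutes the basis of $\Bbbk[P]$ by $x\mapsto p_0xp_i^{-1}$. Let $v_i:=(1\otimes1_P,\,1)$. Let $\xi_i$ be the coefficient of $1\otimes1_P$ minus the last coordinate. Both are fixed by $j_i(\Lambda)$. For $g=(u,p)$, the number $\xi_i(gv_i)$ is $\chi(u)-1$ if $p=1$, and $-1$ otherwise. So it vanishes only for $g=1$. The resulting representation is faithful on $\calH(G)$ by Lemma~\ref{lem:faithful}, as before.
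\end{proof}

\subsection{Some 3-Manifolds}

\begin{corollary}
Let $M$ be a closed connected orientable 3-manifold other than $\bbR P^3\#\bbR P^3$. Then $\Aut\bigl(\pi_1(M\#(S^1\times S^2))\bigr)$ is linear if and only if $M$ is spherical, or is $S^1\times S^2$, or is flat with a holonomy group of order at least $3$.
\end{corollary}

\begin{proof}
By geometrization (see~\cite{AFW}), the closed orientable 3-manifolds with virtually abelian fundamental group are the spherical ones, $S^1\times S^2$, $\bbR P^3\#\bbR P^3$, and the six flat ones. For the first two kinds, $\dim U\leq1$.

Now consider the flat ones. For the 3-torus, $U$ is three copies of the trivial representation. For holonomy of order $2$, it contains the sign representation twice. For cyclic holonomy of order $3$, $4$ or $6$, it is the sum of a line and an irreducible plane. For holonomy $(\bbZ/2)^2$, it is the sum of three distinct characters. Apply Theorem~\ref{thm:Aut}.
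\end{proof}

\subsection{What is Left}
We do not settle the following case of Problem~\ref{prob:main}.

\begin{problem}
Is $\Aut(D_\infty*\bbZ)=\Aut(\bbZ/2*\bbZ/2*\bbZ)$ linear?
\end{problem}

The holonomy of $D_\infty$ is multiplicity-free. So Section~\ref{subsec:assembly} shows that the group generated by $S$ and the inner automorphisms is linear. But one can also conjugate just one of the two reflections by $t$, and our construction does not handle this automorphism. Nor does it handle the partial conjugations that generate the pure welded braid groups. The linearity problem for those groups~\cite{BS} is not addressed here.

\section{Glossary of Notation}

{\small
\noindent\begin{tabular}{@{}lll}
$\theta,\ \iota$ & coordinate swaps on $U^2$ and on $U^3$ & Lemma~\ref{lem:count}\\
$\Lambda$ & the group $G^2\rtimes N$ & Section~\ref{subsec:twists}\\
$\tau$ & the matrix of $t$ & Equation~\eqref{eq:tau}\\
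$E(G,N)$ & the group $(\Gt)\rtimes\Lambda$ & Section~\ref{subsec:twists}\\
$\tilde G$ & the group $U\rtimes P$ & Section~\ref{subsec:va}\\
$\calH(G)$ & the poison group & Section~1.1\\
$j_1,\ j_2$ & the two embeddings $\Lambda\to V$ & Section~\ref{subsec:twists}\\
$L,\ P,\ U$ & lattice, finite quotient, holonomy representation & Section~\ref{subsec:va}\\
$\Pol_e(K)$ & polynomials of degree at most $e$ on $U^r/K$ & Section~4.2\\
$V$ & the group $G^3\rtimes N$ & Section~\ref{subsec:twists}\\
$\partial K,\ \langle M\rangle$ & formal sums of subspaces of $U^2$ & Section~4.2
\end{tabular}}

\end{document}
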